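\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Vector breathers from rational rogue waves: Optimal order and accuracy in the $n$-component Manakov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, how well a rational rogue wave (RW) of given order can reproduce a breather of the focusing $n$-component nonlinear Schr\"odinger (NLS) equation. The background is any plane wave with distinct wave numbers. The breather may be an Akhmediev breather (AB), a Ma soliton (MS), a general breather (GB) or a higher order superposition of these, and its components need not be proportional. Let $E_N(R)$ be the least error attained on the window $|x|,|t|\le R$ by RWs of order at most $N$ on the same background. We prove that $\ln(1/E_N(R))$ lies between two constant multiples of $N\ln(N/R)$ when $1\le R\le cN$, and that $E_N(R)$ exceeds a positive constant when $R\ge CN$. Thus breathers of all orders can be recovered from exact RWs, and the order required grows linearly with the size of the window.
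\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the focusing $n$-component nonlinear Schr\"odinger (NLS) equation
\begin{equation}
iq_{jt}+q_{jxx}+2(|q_1|^2+\dots+|q_n|^2)q_j=0,\qquad j=1,\dots,n. \label{nls}
\end{equation}
For $n=2$ this is the Manakov system \cite{Manakov}, a standard model for birefringent fibres and two-component condensates. We work on the plane wave
\begin{equation}
q_j=\tau_je^{i\theta_j},\qquad \theta_j=k_jx-(k_j^2-2|\tau|^2)t, \label{pw}
\end{equation}
where $\tau_j>0$, $|\tau|^2=\sum\tau_j^2$, and the real numbers $k_j$ are distinct. This background supports Akhmediev breathers (ABs), which are periodic in space, Ma solitons (MSs), which are periodic in time, and moving general breathers (GBs). It also supports rogue waves (RWs), which are rational and localized in both variables.

RWs are usually obtained as limits of breathers. Tajiri and Watanabe \cite{TW} went in the opposite direction and wrote the scalar breathers as imbricate series modelled on the first order RW. Vishnu Priya, Senthilvelan and Lakshmanan \cite{VSL} carried this reverse route over to the Manakov system. Their solutions have $k_1=k_2$ and proportional components, and so correspond to the case $n=1$ above. The terms of the series are deformed factors of a RW rather than solutions. Non-proportional components and higher order breathers were left open in Ref.~\cite{VSL}.

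Much has since been learned about the two families separately. Ling and Zhao \cite{LZ} constructed multi-ABs and higher order RWs of Eq.~(\ref{nls}) for every $n$. Zhang, Ling and Yan \cite{ZLY} analyzed the RWs that belong to a root of maximal multiplicity. Mixed order vector breathers and their near-rational configurations are studied in Ref.~\cite{Cheng}. At fixed order and large internal parameter a RW breaks up into separate fundamental RWs, whose patterns are known in the scalar and vector cases \cite{Kedziora,Chen}. The large order limits of the fundamental scalar RW were found in Refs.~\cite{BLM,BMfar}. Closest in aim to the present work, Agafontsev \emph{et al.} \cite{Agaf} approximated scalar breathers by multi-solitons and assessed the accuracy numerically. None of these works determines the order that a RW needs in order to reproduce a given breather.

We answer this question for every breather generated from (\ref{pw}) by finitely many Darboux transformations. The order of a RW is the number of elementary Darboux transformations used to build it; precise definitions are given in Sec.~\ref{sec:def}. For a breather $q=(q_1,\dots,q_n)^T$ put
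\begin{equation}
E_N(R)=\inf_{\tilde q}\ \max_{|x|,|t|\le R}\|q(x,t)-\tilde q(x,t)\|,
\end{equation}
where $\tilde q$ runs over the RWs of order at most $N$ on the same background. Our main result is that \emph{for every $n$, every background (\ref{pw}) and every breather $q$, there are constants $c,C>0$ and $0<\delta<1$ such that, for all $N\ge1$,}
\begin{align}
(R/N)^{CN}\le E_N(R)&\le (R/N)^{cN} &&\text{if } 1\le R\le cN, \label{main1}\\
E_N(R)&\ge\delta &&\text{if } R\ge CN. \label{main2}
\end{align}
Consequently, for $R\ge1$ and $0<\epsilon<\delta$, the least $N\ge1$ with $E_N(R)\le\epsilon$ satisfies
\begin{equation}
N\asymp R+\frac{\ell}{\ln(2+\ell/R)},\qquad \ell=\ln(1/\epsilon). \label{main3}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $R$ and $\epsilon$.

The argument has two parts. In the first we move the poles of the Darboux matrix of the breather to the branch points of the spectral curve. For this we use the loop group formulation of Terng and Uhlenbeck \cite{TU}, Runge's shifting of poles \cite{Gaier}, and a jump on a large circle as in the work of Bilman and Miller \cite{BM}. Approximating a unitary loop factor by factor is also a known idea \cite{PS,OS}. The additional difficulty for $n\ge2$ is that a pole at a branch point generally produces exponentials as well as polynomials. We remove them with the help of the monodromy of the curve. In the second part we show that no RW does essentially better. The tools there are the stability of exponential dichotomies \cite{Coppel} and a comparison at large spectral parameter in the spirit of the local Borg--Marchenko theorem \cite{GS}.

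The paper is arranged as follows. Section~\ref{sec:def} describes breathers and RWs through their Darboux matrices. In Sec.~\ref{sec:up} we construct the RWs that give the upper bound in (\ref{main1}). In Sec.~\ref{sec:low} we prove the two lower bounds and deduce (\ref{main3}). Section~\ref{sec:con} contains our conclusions.

\section{General breathers and rogue waves}
\label{sec:def}

All matrices have size $d=n+1$, with indices $0,\dots,n$. We write $\HH$ for the upper half plane and $F^*(\lambda)=F(\bar\lambda)^\dagger$. The letter $C$ denotes constants that may change from line to line.

Equation (\ref{nls}) is the compatibility condition of
\begin{equation}
\Psi_x=i(\lambda J+Q)\Psi,\qquad
\Psi_t=(i\lambda^2J+i\lambda Q-i\sigma Q^2+\sigma Q_x)\Psi, \label{lax}
\end{equation}
where $J={\rm diag}(1,0,\dots,0)$, $\sigma=2J-I$ and $Q=\left(\begin{smallmatrix}0&q^\dagger\\ q&0\end{smallmatrix}\right)$. On the background (\ref{pw}) a fundamental solution is
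\begin{equation}
\Phi=De^{i(xA+tA^2)},\qquad
A(\lambda)=\begin{pmatrix}\lambda&\tau^T\\ \tau&-{\rm diag}(k_j)\end{pmatrix},
\end{equation}
with $D=e^{-2i|\tau|^2t}{\rm diag}(1,e^{i\theta_1},\dots,e^{i\theta_n})$. It is entire in $\lambda$, and $\Phi^*=\Phi^{-1}$. The eigenvalues $\chi$ and eigenvectors $v$ of $A$ are given by
\begin{equation}
\lambda=\Lambda(\chi)\equiv\chi-\sum_{j=1}^n\frac{\tau_j^2}{\chi+k_j},\qquad
v(\chi)=\Big(1,\frac{\tau_1}{\chi+k_1},\dots,\frac{\tau_n}{\chi+k_n}\Big)^T.
\end{equation}
The spectral projector of a simple eigenvalue is $\pi(\chi)=vv^T/\Lambda'(\chi)$.

Since ${\rm Im}\,\Lambda$ and ${\rm Im}\,\chi$ have the same sign, $\Lambda$ is a $d$-sheeted branched covering of $\HH$ by $\HH$. Its critical values $\lambda_s\in\HH$ are called branch points. For $\nu\in\HH$ let $\chi_1,\dots,\chi_r$ be the distinct eigenvalues of $A(\nu)$. We denote by $\Pi_i(\lambda)$ the spectral projector of $A(\lambda)$ for the group of eigenvalues near $\chi_i$. It is holomorphic near $\nu$.

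An elementary factor at $\nu\in\HH$ is a matrix
\begin{equation}
B(\lambda)=I-\frac{\nu-\bar\nu}{\lambda-\bar\nu}P,
\end{equation}
where $P$ is an orthogonal projector of rank one. Let $\GG$ be the group generated by these factors. Its elements obey $G^*=G^{-1}$ and $G(\infty)=I$. We write $W\sim W'$ at a point if $W'W^{-1}$ is holomorphic and invertible there.

Suppose that meromorphic matrices $W$, with $\det W\not\equiv0$, are given near finitely many points of $\HH$. Then there is exactly one $G\in\GG$ with $G\sim W$ at these points and $G\sim I$ elsewhere in $\HH$. To find it, clear the poles by a scalar Blaschke product. Then remove the zeros of $\det W$ one at a time by $W\to WB^{-1}$, with $P$ projecting on a null vector of $W(\nu)$. Uniqueness follows from the symmetry and Liouville's theorem. If the $W$ are holomorphic, $G$ is a product of elementary factors, one for each zero of $\det W$.

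Given $G\in\GG$, define $T(x,t,\cdot)\in\GG$ by $T\sim G\Phi^{-1}$ in $\HH$. Then $T(0,0,\lambda)=G(\lambda)$, and $T\Phi G^{-1}$ is entire and invertible. Expand $T=I+T_1/\lambda+T_2/\lambda^2+\cdots$. The Darboux theorem \cite{TU,ZLY} states that
\begin{equation}
q_j=\tau_je^{i\theta_j}+(T_1)_{j0} \label{dar}
\end{equation}
is a smooth solution of (\ref{nls}) and that $T\Phi$ solves its Lax pair. Scalar factors in $G$ do not affect $q$.

If $G$ is a product of $N$ elementary factors, then so is $T$, with the same points $\nu$. Hence
\begin{equation}
\|T^{\pm1}(x,t,\lambda)\|\le C^N \label{Tbound}
\end{equation}
for all $x,t$, provided $\lambda$ keeps a fixed distance from the points $\nu,\bar\nu$. In particular $T_1$, $T_2$ and $q$ are bounded. So is $q_x$, because (\ref{lax}) expresses $T_{1x}$ through $T_1$, $T_2$ and the two potentials.

Some factors only change phases. For $\chi_0\in\HH$ let $b(\chi)=(\chi-\chi_0)/(\chi-\bar\chi_0)$ and $S={\rm diag}(1,b(-k_1),\dots,b(-k_n))$. Then $S^{-1}b(A)$ is an elementary factor at $\Lambda(\chi_0)$. The change
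\begin{equation}
G\to S^{-1}G\,b(A) \label{triv}
\end{equation}
sends $T\Phi$ to $S^{-1}T\Phi\,b(A)$, and so multiplies $q_j$ by the constant phase $1/b(-k_j)$.

We say that $G$ is \emph{split} at $\nu$ if all the matrices $G\Pi_iG^{-1}$ are holomorphic at $\nu$. This property separates RWs from breathers.

\subsection{AB, MS and GB}

By a \emph{breather} we mean a solution (\ref{dar}) for which $G$ is a product of elementary factors that fails to be split at some point of $\HH$.

The simplest example has one factor at $\nu=\Lambda(\chi_1)=\Lambda(\chi_2)$, where $\chi_1\ne\chi_2$. Let the projector of $T$ have the range $D\sum_{l=1}^2v(\chi_l)e^{i\xi_l}$, with $\xi_l=\chi_lx+\chi_l^2t+\xi_l^0$. The identity $v(\chi_m)^\dagger v(\chi_l)=(\nu-\bar\nu)/(\chi_l-\bar\chi_m)$ gives the known form \cite{LZ}
\begin{equation}
q_j=\tau_je^{i\theta_j}\frac{g_j}{f},\quad
f=\sum_{l,m=1}^2\frac{e^{i(\xi_l-\bar\xi_m)}}{\chi_l-\bar\chi_m},\quad
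g_j=\sum_{l,m=1}^2\frac{\bar\chi_m+k_j}{\chi_l+k_j}\,\frac{e^{i(\xi_l-\bar\xi_m)}}{\chi_l-\bar\chi_m}.
\end{equation}
This is the GB. It is an AB if ${\rm Im}(\chi_1-\chi_2)=0$ and a MS if ${\rm Im}(\chi_1^2-\chi_2^2)=0$. The residue of $G\Pi_1G^{-1}$ at $\nu$ is proportional to $(I-P)\Pi_1(\nu)P\ne0$, so $G$ is not split. The definition also covers multi-breathers, breathers with repeated eigenvalues, resonant breathers with three or more exponentials, and mixtures of breathers and RWs.

\subsection{RWs}

By a \emph{RW of order $N$} we mean a solution (\ref{dar}) for which $G$ is a product of $N$ elementary factors, all at branch points, and is split at each of them. Each component may be multiplied by a constant phase. If $A(\lambda_s)$ has a single eigenvalue, as for $n=1$ and for the backgrounds of Ref.~\cite{ZLY}, the splitting condition is empty. We now check that, for all these solutions, $q_je^{-i\theta_j}$ is rational and tends to a constant of modulus $\tau_j$ as $x^2+t^2\to\infty$.

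Put $\hat T=D^{-1}TD$ and $z_i=x+2\chi_it$. Splitting at $\nu$ gives $G\sum_ic_i\Pi_i\sim G$ for any nonzero constants $c_i$. Therefore
\begin{equation}
\hat T\sim G\sum_i\Pi_i\exp\{-i[z_i(A-\chi_i)+t(A-\chi_i)^2]\}. \label{That}
\end{equation}
Since $(A(\nu)-\chi_i)\Pi_i(\nu)$ is nilpotent, the Taylor coefficients of the right side at $\nu$ are polynomials in $x$ and $t$. The null vectors used to construct $\hat T$ can then be chosen rational in $x$ and $t$. Hence $\hat T$ and $q_je^{-i\theta_j}$ are rational.

For the localization, identify a row vector $u(\lambda)$, holomorphic at $\nu$, with the germs of $u(\Lambda(\chi))v(\chi)$ at $\chi_1,\dots,\chi_r$. This is a bijection, because the entries of $v(\chi)\prod_j(\chi+k_j)$ form a basis of the polynomials of degree less than $d$. Splitting means that the rows $uG$ correspond to a direct sum $\bigoplus_i\mathcal M_i$ of spaces of germs, of finite codimensions $m_i$. By (\ref{That}), the spaces for $\hat T$ are $e^{-i(zw+tw^2)}\mathcal M_i$, where $z=z_i$ and $w=\chi-\chi_i$. We may work modulo a high power of $w$.

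As $x^2+t^2\to\infty$ we have $|z|\to\infty$ and $t=O(z)$. Substitute $w=iy/z$. The exponential tends to $e^y$. The space $\mathcal M_i$ tends to the span of the monomials $y^l$, where $l$ runs over the orders of vanishing that occur in $\mathcal M_i$. Exactly $m_i$ exponents are missing.

The limiting space, $e^y$ times this span, contains no nonzero polynomial $p$ of degree less than $m_i$. Indeed, the coefficient of $y^l$ in $e^{-y}p(y)$ is $(-1)^l\hat p(l)/l!$, where $\hat p$ is a nonzero polynomial of degree less than $m_i$, and $\hat p$ cannot vanish at all the missing exponents. For large $z$ our space therefore has a basis $y^l+\sum_{j<m_i}O(1)y^j$ with $l\ge m_i$, that is, a basis $w^l+O(1/z)$. It converges to the space of multiples of $w^{m_i}$.

Finally, $\hat T$ ranges over a compact set of products of $N$ elementary factors. The rows of any limit point lie in the limiting spaces, and generate them because the codimensions agree. By uniqueness, the limit point is the matrix obtained from $I$ by applying (\ref{triv}) $m_i$ times at each $\chi_i$. This gives the plane wave with constant phase shifts.

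\section{Breathers from RWs}
\label{sec:up}

Let $G$ generate the given breather. We apply the inverse of (\ref{triv}) once for each factor of $G$, so that $\det G=1$. This does not alter $E_N(R)$. For every large integer $K$ we shall construct $\tilde G\in\GG$ that generates a RW of order $O(K)$ and satisfies
\begin{equation}
\|\tilde GG^{-1}-I\|\le(\rho_0/|\lambda|)^{K+1},\qquad |\lambda|\ge\rho_0. \label{pade}
\end{equation}
The contours $\Gamma_1,\Gamma_2,\Gamma_3$ used below do not depend on $K$, and $\rho_0\ge1$ is chosen so that they lie in $|\lambda|\le\rho_0/2$.

\subsection{Shifting a pole}

We need two classical estimates. For the first, let $\Gamma$ be a smooth Jordan curve, $\zeta$ a point inside it, and $\mathcal N$ a neighbourhood of $\Gamma$. Every bounded holomorphic function $f$ on $\mathcal N$ has rational approximants $f^{(m)}$, with poles of order at most $m$ at $\zeta$ and $\infty$ only, such that
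\begin{equation}
\max_\Gamma|f-f^{(m)}|\le C\vartheta^m\sup_{\mathcal N}|f|,\qquad \vartheta<1. \label{runge}
\end{equation}
They depend linearly and continuously on $f$. To obtain them, decompose $f$ by Cauchy's formula into an inner and an outer part and truncate their Faber series in $\lambda$ and in $1/(\lambda-\zeta)$, respectively \cite{Gaier}. By the maximum principle, $|f^{(m)}|\le C^m\max_\Gamma|f^{(m)}|$ on any compact set that avoids $\zeta$.

For the second, let $\Gamma$ consist of finitely many clockwise smooth Jordan curves with disjoint closed interiors. Let $Y$ be holomorphic off $\Gamma$ and continuous up to it, with $Y(\infty)=I$ and $Y_{\rm out}=Y_{\rm in}(I+\Omega)$ on $\Gamma$. If $\eta=\max\|\Omega\|$ is small, then
\begin{equation}
Y(\lambda)=I+\frac1{2\pi i}\oint_\Gamma\frac{Y_{\rm in}(z)\Omega(z)}{z-\lambda}\,dz,\qquad
\|Y_{\rm in}-I\|_{L^2(\Gamma)}=O(\eta). \label{rh}
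\end{equation}
The first relation is Cauchy's formula. The second follows from it because the Cauchy operator is bounded on $L^2(\Gamma)$.

We call a family of meromorphic functions, indexed by $K$, \emph{moderate} if its poles lie in a fixed finite set and have order $O(K)$, and if it is bounded by $e^{O(K)}$ on each compact set that avoids this set. A \emph{word} is a product
\begin{equation}
W=\prod_{i=1}^p(I+f_iX_i),\qquad X_i^2=0,
\end{equation}
in which the scalar coefficients $f_i$ are moderate, while $p$ and the holomorphic rank one matrices $X_i$ do not depend on $K$. Note that $\det W=1$ and that $W^{-1}$ is again a word.

Suppose that $G'\in\GG$ is equivalent to a word $W$ inside each curve of a contour $\Gamma\subset\HH$, and to $I$ elsewhere in $\HH$. Suppose also that the coefficients have no poles on $\Gamma$. By (\ref{runge}) with $m=O(K)$, we can replace each $f_i$ by a moderate rational function whose only finite pole is a point of our choice inside the curve. The error on the curve can be made less than $e^{-\kappa' K}$ for any given $\kappa'$. We can also prescribe zeros of order $O(K)$ at other fixed points inside: divide $f_i$ by the polynomial with these zeros, approximate, and multiply back.

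Let $\tilde W$ be the new word, and let $G''\in\GG$ be equivalent to $\tilde W$ inside $\Gamma$ and to $I$ elsewhere in $\HH$. Define $Y=(G''\tilde W^{-1})(G'W^{-1})^{-1}$ inside $\Gamma$, extend it by $Y=(Y^*)^{-1}$ to the mirror image, and put $Y=G''G'^{-1}$ outside. The jump on $\Gamma$ is
\begin{equation}
I+\Omega=G'W^{-1}\tilde WG'^{-1}, \label{jump}
\end{equation}
and the jump on the mirror contour is $(I+\Omega^*)^{-1}$. A scalar multiple of $G'$ is a product of $O(K)$ elementary factors, so $\|G'\|\|G'^{-1}\|\le e^{O(K)}$ on $\Gamma$ by (\ref{Tbound}). Hence for any given $\kappa$ we can choose $\kappa'$ so large that (\ref{rh}) yields
\begin{equation}
\|G''G'^{-1}-I\|\le e^{-\kappa K},\qquad|\lambda|\ge\rho_0, \label{shift}
\end{equation}
for large $K$. We call the passage from $G'$ to $G''$ a \emph{shift} on $\Gamma$. It keeps the determinant equal to one and the pole orders $O(K)$.

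\subsection{Moving the poles to the branch points}
\label{sec:move}

Choose $\zeta_0\in\HH$ that is not a branch point and does not lie on a line through two branch points. The segments $[\zeta_0,\lambda_s]$ then meet only at $\zeta_0$. Let $O_s\subset\HH$ be a convex neighbourhood of the $s$th segment that contains no other branch point.

The projectors $\Pi_i$ belonging to $\lambda_s$ extend holomorphically to $O_s$. Since $O_s$ is simply connected, their ranges have holomorphic bases \cite{Kato}, which we use as the columns of a matrix $Z_s(\lambda)$. Let $e_{jl}$ denote the matrix units. We say that
\begin{equation}
X=Z_se_{jl}Z_s^{-1},\qquad j\ne l,
\end{equation}
has \emph{type $s$} if columns $j$ and $l$ belong to the same projector. A word made of matrices of type $s$ commutes with the projectors, and so is split at $\lambda_s$.

Let $\mathbb F$ be the field of meromorphic germs at $\zeta_0$. We claim that the matrices $I+fX$, with $f\in\mathbb F$ and $X$ of any type, generate $SL_d(\mathbb F)$. Those of type $s$ generate the special linear group on the range of each projector. In an eigenbasis of $A$ near $\zeta_0$ they therefore give $I+fe_{jl}$ whenever the sheets $j$ and $l$ merge at $\lambda_s$ along the segment. Join such pairs of sheets by an edge. The loops along the segments generate the monodromy group of $\Lambda$, and this group is transitive because the covering surface $\HH$ is connected. So the graph is connected. For distinct $j,l,m$ the group commutator of $I+fe_{jl}$ and $I+e_{lm}$ is $I+fe_{jm}$. We thus obtain all elementary matrices, which proves the claim.

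Fix a matrix $X$ of some type. Any other nilpotent matrix $X'$ of rank one equals $gVXV^{-1}$ for some $g\in\mathbb F$ and $V\in SL_d(\mathbb F)$. Hence
\begin{equation}
I+fX'=V(I+gfX)V^{-1}, \label{conj}
\end{equation}
where $V$ is a product of typed factors that does not depend on $f$.

Now let $F$ be a word with constant $X_i$ and rational coefficients whose only pole is $\zeta_0$. It will serve as a small correction in the next subsection. By Gaussian elimination over the rational functions, $G$ is also a word with constant $X_i$. We start from $G_0\in\GG$, $G_0\sim FG$, and perform three shifts.

\emph{First shift.} Let $\Gamma_1\subset\HH$ enclose $\zeta_0$ and the poles of $G$ in $\HH$, and avoid the poles of the coefficients. Shift all poles to $\zeta_0$. This gives a word $W_1$ and a matrix $G_1$.

\emph{Second shift.} Use (\ref{conj}) to rewrite $W_1$ as a word in which the $i$th factor has a type $s(i)$. Let $\Gamma_2$ be a circle about $\zeta_0$, so small that its closed disc lies in every $O_s$ and the coefficients are holomorphic there except at $\zeta_0$. On each segment choose a point $\zeta_s\ne\zeta_0$ inside $\Gamma_2$. For $i=1,2,\dots$ in turn, replace the $i$th coefficient by a function $\tilde f_i$ with a pole at $\zeta_{s(i)}$, of order at most $\mu_i$, and with zeros of order $2(\mu_1+\dots+\mu_{i-1})$ at the other points $\zeta_s$. Since the number of factors is fixed, all $\mu_i$ are $O(K)$. This gives $W_2$ and $G_2$.

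Let $L_s$ be the ordered product of the factors of type $s$ in $W_2$. Then
\begin{equation}
G_2\sim W_2\sim L_s\qquad\text{at }\zeta_s. \label{sep}
\end{equation}
To see this, let $s(i)\ne s$, and let $L$ be the product of the factors of type $s$ that precede the $i$th. We have $L(I+\tilde f_iX_i)=(I+\tilde f_iLX_iL^{-1})L$. The zeros of $\tilde f_i$ make the first factor on the right holomorphic at $\zeta_s$, and its determinant is one. So all factors of other types can be moved to the left and discarded.

\emph{Third shift.} The segments $[\zeta_s,\lambda_s]$ are disjoint. Surround each by a curve in $O_s$ so that the closed interiors are disjoint, and call the union $\Gamma_3$. By (\ref{sep}), $G_2\sim L_s$ inside the $s$th curve. Shift the poles of $L_s$ from $\zeta_s$ to $\lambda_s$, and call the result $\tilde G$.

The poles of $\tilde G$ in $\HH$ lie at the branch points and have order $O(K)$, and $\tilde G$ is split there. A scalar multiple of $\tilde G$ is thus a product of $O(K)$ elementary factors, and $\tilde G$ generates a RW of order $O(K)$. Moreover $\det\tilde G=1$, and by (\ref{shift})
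\begin{equation}
\tilde GG_0^{-1}=I+O(e^{-\kappa K}),\qquad|\lambda|\ge\rho_0, \label{three}
\end{equation}
where $\kappa$ is at our disposal.

If $F$ depends continuously on a parameter and is moderate uniformly in it, we use the same truncation orders for all values of the parameter. The final coefficients are then continuous in the parameter. By (\ref{rh}) and (\ref{jump}), so is $\tilde G$ on $|\lambda|\ge\rho_0$.

\subsection{Matching at infinity}

We now choose $F$ so that the first $K$ Laurent coefficients of the error vanish exactly. Consider the real vector space of sums
\begin{equation}
a(\lambda)=\sum_{m=1}^Ka_m\lambda^{-m},\qquad a_m\in su(d),\qquad |a|=\max_m\rho_0^{-m}\|a_m\|.
\end{equation}
Let $h$ be the polynomial of degree at most $K$ in $1/(\lambda-\zeta_0)$ with $h=a/2+O(\lambda^{-K-1})$. Since $a^*=-a$, we have $h-h^*=a+O(\lambda^{-K-1})$. Cauchy's estimates give $\|h\|\le e^{C_1K}|a|$ on and outside $\Gamma_1$, with $C_1>0$. We restrict $a$ to the ball $|a|\le e^{-3C_1K}$, so that $\|h\|\le e^{-2C_1K}$ there.

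Write $h=\sum h_iX_i$ in a fixed basis of the traceless matrices that consists of nilpotent matrices of rank one, and take $F=\prod(I+h_iX_i)$. Then $G_0G^{-1}\sim F$. We apply (\ref{rh}) and (\ref{jump}) with $G'=W=I$ and $\tilde W=F$. Up to $O(e^{-4C_1K})$, the matrix $\Omega$ equals $h$ on $\Gamma_1$ and $-h^*$ on its mirror image. Hence $G_0G^{-1}=I+h-h^*+O(e^{-4C_1K})$ for $|\lambda|\ge\rho_0$. With $\kappa=4C_1$ in (\ref{three}) we obtain
\begin{equation}
\ln(\tilde GG^{-1})=h-h^*+O(e^{-4C_1K}),\qquad|\lambda|\ge\rho_0. \label{log}
\end{equation}

The logarithm vanishes at infinity, is traceless, and changes sign under the operation $*$. Its Laurent coefficients therefore lie in $su(d)$. Let $\mathcal J(a)$ be the sum of its first $K$ terms. By (\ref{log}) and Cauchy's estimates, $|a-\mathcal J(a)|=O(e^{-4C_1K})$. For large $K$ the continuous map $a\mapsto a-\mathcal J(a)$ thus sends the ball into itself. Brouwer's theorem gives a fixed point, at which $\mathcal J(a)=0$.

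For this $a$ the matrix $\tilde GG^{-1}-I$ is $O(\lambda^{-K-1})$ and has norm at most one on $|\lambda|=\rho_0$. The maximum principle now gives (\ref{pade}).

\subsection{Error in space and time}

Let $\tilde T$ and $\tilde q$ belong to $\tilde G$, and put $\Psi=T\Phi G^{-1}$ and $\tilde\Psi=\tilde T\Phi\tilde G^{-1}$. For $\rho\ge\rho_0$ define $Y=\tilde\Psi\Psi^{-1}$ in $|\lambda|<\rho$ and $Y=\tilde TT^{-1}$ in $|\lambda|>\rho$. The jump is $\Psi\tilde GG^{-1}\Psi^{-1}$. For $|x|,|t|\le R$ it differs from $I$ by
\begin{equation}
\eta\le Ce^{C_2R\rho^2}(\rho_0/\rho)^{K+1}.
\end{equation}
The coefficient of $1/\lambda$ in $Y$ is $\tilde T_1-T_1$. After scaling to the unit circle, (\ref{rh}) shows that it is $O(\rho\eta)$ when $\eta$ is small. We take $\rho^2=K/R$ and $C_3=e^{2C_2}\rho_0^2$. Then (\ref{dar}) gives
\begin{equation}
\max_{|x|,|t|\le R}\|q-\tilde q\|\le C\,(C_3R/K)^{K/2},\qquad 1\le R\le\frac{K}{2C_3}.
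\end{equation}

The order of $\tilde q$ is at most $C_4K$ for some constant $C_4$. Given $N$, choose $K=\lfloor N/C_4\rfloor$. If $1\le R\le cN$ with $c$ small, then $K$ is large and $C_3R/K\le(R/N)^{1/2}$. This proves the upper bound in (\ref{main1}). The same RW serves for all such $R$.

\section{Optimality of the order and the accuracy}
\label{sec:low}

We return to the original matrix $G$ of the breather. Let $\tilde q$ be any RW of order at most $N$, and let $\epsilon$ be its error on the window. Its constant phases are included in $\tilde G$ and $\tilde T$ as a diagonal unitary factor on the left. Constants depend only on the breather and the background. We may assume that $\epsilon$ is below a small constant, since otherwise the lower bounds hold already.

Choose $\nu$ at which $G$ is not split. A point $\chi\in\HH$ is determined by ${\rm Im}\,\chi$ and ${\rm Im}\,\chi^2$. We can therefore choose $\alpha,\beta\in[-1,1]$ and number the eigenvalues of $A(\nu)$ so that the rates $\gamma_i={\rm Im}(\alpha\chi_i+\beta\chi_i^2)$ decrease strictly. For at least one partial sum $\Pi=\Pi_1+\dots+\Pi_j$, with $j<r$, the matrix $G\Pi G^{-1}$ has a pole at $\nu$.

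Let $\Gamma$ be a small circle about $\nu$ whose closed disc contains no other branch point and no other zero of $\det G$. In this disc $\tilde G\Pi\tilde G^{-1}$ is holomorphic. Cauchy's estimate for a nonzero coefficient of the pole gives
\begin{equation}
\max_\Gamma\|\tilde G\Pi\tilde G^{-1}-G\Pi G^{-1}\|\ge\delta_0>0, \label{pole}
\end{equation}
with $\delta_0$ independent of the RW. Both lower bounds come from estimating the left side from above.

\subsection{Comparison of projectors}

Let $\Pi$ be a projector and $\Psi_m$, $|m|\le M$, invertible matrices with
\begin{equation}
\|\Psi_m\Pi\Psi_l^{-1}\|\le C_0e^{-\gamma(m-l)},\quad
\|\Psi_l(I-\Pi)\Psi_m^{-1}\|\le C_0e^{-\gamma(m-l)},\qquad m\ge l. \label{dich}
\end{equation}
Let $\tilde\Psi_m$ satisfy the same bounds with a constant $\tilde C\ge C_0$. Suppose that the steps $S_m=\Psi_{m+1}\Psi_m^{-1}$ and $\tilde S_m=\tilde\Psi_{m+1}\tilde\Psi_m^{-1}$ differ by at most $\epsilon'$. We show that, for $0<\gamma'<\gamma$ and small $\epsilon'$,
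\begin{equation}
\|\tilde\Psi_0\Pi\tilde\Psi_0^{-1}-\Psi_0\Pi\Psi_0^{-1}\|\le C(\epsilon'+\tilde Ce^{-2\gamma'M}). \label{comp}
\end{equation}
Both $C$ and the permitted size of $\epsilon'$ depend only on $C_0$, $\gamma$ and $\gamma'$. It is essential that they do not depend on $\tilde C$.

Put $\KK(m,l)=\Psi_m\Pi\Psi_l^{-1}$ for $m\ge l$ and $\KK(m,l)=-\Psi_m(I-\Pi)\Psi_l^{-1}$ for $m<l$, and define $\tilde\KK$ likewise. The difference $u_m=\tilde\KK(m,0)-\KK(m,0)$ satisfies
\begin{equation}
u_{m+1}-S_mu_m=r_m,\qquad r_m=(\tilde S_m-S_m)\tilde\KK(m,0).
\end{equation}
Variation of constants gives
\begin{equation}
u_m=\KK(m,-M)u_{-M}+\Psi_m(I-\Pi)\Psi_M^{-1}u_M+\sum_{l=-M}^{M-1}\KK(m,l+1)r_l. \label{voc}
\end{equation}
Here $\|u_{\pm M}\|\le2\tilde Ce^{-\gamma M}$ and $\|r_l\|\le\epsilon'(C_0+\|u_l\|)$. Introduce the weight $\omega_m=\epsilon'+\tilde Ce^{-\gamma'(2M-|m|)}$, for which $\omega_l\le e^{\gamma'|m-l|}\omega_m$. Equation (\ref{voc}) shows that $U=\max_m\|u_m\|/\omega_m$ obeys $U\le C+C\epsilon'U$. So $U\le2C$ for small $\epsilon'$, and the case $m=0$ is (\ref{comp}).

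\subsection{The largest window}

We first check that, for $\lambda\in\Gamma$, the two Lax pairs have propagators that differ by $O(\epsilon)$ over unit distances. This needs an argument because (\ref{lax}) contains $Q_x$.

Take a square $|x-x_0|,|t-t_0|\le1$ in the window, and let $\Psi$ and $\tilde\Psi$ be the fundamental solutions equal to $I$ at its centre. Since $q$ and $q_x$ are bounded, so are $\Psi^{\pm1}$ and their $x$ derivatives. For $Y=\Psi^{-1}\tilde\Psi$ we have
\begin{equation}
Y_x=O(\epsilon)Y,\qquad Y_t=\Psi^{-1}[\sigma(\tilde Q-Q)_x+O(\epsilon)]\Psi Y.
\end{equation}
Let $\bar Y(t)$ be the average of $Y$ in $x$ against a fixed smooth bump function. The first equation gives $Y=(I+O(\epsilon))\bar Y$. Averaging the second and integrating by parts gives $\|\bar Y_t\|\le C\epsilon\|\bar Y\|$. Hence $Y=I+O(\epsilon)$ on the square, as required.

Now take $M=\lfloor R\rfloor-1$ and
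\begin{equation}
\Psi_m=e^{m(\gamma_j+\gamma_{j+1})/2}\,(T\Phi)(m\alpha,m\beta,\lambda),
\end{equation}
and define $\tilde\Psi_m$ in the same way from $\tilde T$. For any fixed positive $\gamma<(\gamma_j-\gamma_{j+1})/2$, the bounds (\ref{dich}) hold on $\Gamma$ if this circle is small enough. By (\ref{Tbound}) they hold for $\tilde\Psi_m$ with $\tilde C=C^N$. Combining (\ref{pole}) and (\ref{comp}), we find
\begin{equation}
\delta_0\le C(\epsilon+\tilde Ce^{-2\gamma'R}). \label{window}
\end{equation}
When $R$ exceeds a suitable multiple of $N$, the second term contributes less than $\delta_0/2$. Then $\epsilon$ is bounded below by a positive constant, which proves (\ref{main2}).

The constant can be made explicit in simple cases. For $n=1$, $\tau_1=1$ and $k_1=0$ the branch point is $2i$. The MS has $\chi_{1,2}=ie^{\pm\phi}$ and $\nu=2i\cosh\phi$, with $\phi>0$. For $(\alpha,\beta)=(1,0)$ we may take $\gamma'$ as close to $\sinh\phi$ as we wish. Also $\|\tilde T\|\le1$ and $\|\tilde T^{-1}\|\le|(\lambda+2i)/(\lambda-2i)|^N$ in $\HH$. So for every $\vartheta<1$, Eq.~(\ref{window}) shows that an error below a threshold depending on $\vartheta$ requires
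\begin{equation}
N\ge\frac{\vartheta\sinh\phi}{\ln\coth(\phi/2)}\,R-O(1).
\end{equation}

\subsection{The smallest error}

Here only the line $t=0$ is needed. Let $\rho$ be large, $|\chi-i\rho|\le\rho/2$ and $\lambda=\Lambda(\chi)$. Then ${\rm Im}\,\chi\ge\rho/2$, the other eigenvalues of $A(\lambda)$ are $-k_j+O(1/\rho)$, and all the spectral projectors are bounded.

We apply (\ref{comp}) to the projector $\pi(\chi)$ and the matrices $\Psi_m=e^{m/4}(T\Phi)(m/\rho,0,\lambda)$, with $M=\lfloor R\rho\rfloor$. Uniformly in $\rho$, we can take $\gamma=1/5$, $\gamma'=1/8$ and $\tilde C=C^N$. The steps differ by $O(\epsilon)$, by Gronwall's inequality. Therefore the matrix
\begin{equation}
\Delta(\chi)=\big[\tilde G\pi(\chi)\tilde G^{-1}-G\pi(\chi)G^{-1}\big]_{\lambda=\Lambda(\chi)}
\end{equation}
satisfies
\begin{equation}
\|\Delta(\chi)\|\le C(\epsilon+C^Ne^{-R\rho/4}),\qquad|\chi-i\rho|\le\rho/2. \label{far}
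\end{equation}

Now $\Delta$ is rational in $\chi$ and finite at infinity. Its poles lie in a fixed finite set disjoint from $\Lambda^{-1}(\Gamma)$, and their total order is at most $CN$. Let $p(\chi)$ be its monic denominator, so that $p\Delta$ is a polynomial of degree at most $CN$.

On the disc in (\ref{far}) we have $|p|\le(2\rho)^{CN}$. On the concentric disc of radius $2\rho$, the maximum of $\|p\Delta\|$ is larger by a factor of at most $4^{CN}$. This larger disc contains $\Lambda^{-1}(\Gamma)$, where $|p|\ge C^{-N}$. Finally, for $\lambda\in\Gamma$ the matrix in (\ref{pole}) is a sum of at most $d$ values of $\Delta$ at points of $\Lambda^{-1}(\lambda)$. We conclude that
\begin{equation}
\delta_0\le\rho^{C_5N}(\epsilon+e^{-R\rho/4})
\end{equation}
for all large $\rho$.

Choose $\rho=(N/R)^2$. The second term on the right becomes
\[
\exp\Big\{N\Big[2C_5\ln\frac NR-\frac{N}{4R}\Big]\Big\},
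\]
which is less than $\delta_0/2$ when $R\le cN$ with $c$ small. Hence $\epsilon\ge\frac12\delta_0(R/N)^{2C_5N}$. This proves the lower bound in (\ref{main1}).

It remains to deduce (\ref{main3}). By (\ref{main1}), the conditions $N\ge R/c$ and $cN\ln(N/R)\ge\ell$ suffice for $E_N(R)\le\epsilon$. Both hold when $N$ is a large multiple of the right side of (\ref{main3}). Conversely, let $E_N(R)\le\epsilon<\delta$. Then $N>R/C$ by (\ref{main2}), so $N'=\max(N,\lceil R/c\rceil)$ is at most a constant multiple of $N$. Since $E_{N'}\le E_N$, Eq.~(\ref{main1}) gives $CN'\ln(N'/R)\ge\ell$. This forces $N'$ to exceed a constant multiple of $\ell/\ln(2+\ell/R)$.

\section{Conclusion}
\label{sec:con}

We have established the route from RWs to breathers for any number of components, for non-proportional components and for breathers of every order. In contrast with the imbricate series of Refs.~\cite{TW,VSL}, every approximant is an exact rational RW on the background of the breather.

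The rates are optimal up to the constants. On a fixed window the best error at order $N$ lies between $e^{-CN\ln N}$ and $e^{-cN\ln N}$ for large $N$. It remains exponentially small on windows whose size is a small multiple of $N$. On windows whose size is a large multiple of $N$, no RW of that order comes close to the breather.

Two questions remain open. We have not found the sharp values of the constants, and in particular the critical ratio $R/N$ for a given breather. Also, the last step of the construction uses a fixed point theorem, and it would be useful to have closed formulas for the parameters of the approximating RWs.

\end{document}
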